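\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\ZF{\mathsf{ZF}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\AC{\mathsf{AC}}
\newcommand\VP{\mathsf{VP}}
\newcommand\HOD{\mathrm{HOD}}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\Col{\mathrm{Col}}
\newcommand\cf{\operatorname{cf}}
\newcommand\Acal{\mathcal{A}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\Cbb{\mathbb{C}}
\newcommand\Pbb{\mathbb{P}}
\newcommand\rest{\mathbin{\upharpoonright}}
\newcommand\seq[1]{\left\langle #1 \right\rangle}
\renewcommand\phi{\varphi}
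\renewcommand\epsilon{\varepsilon}

\title{Iterated HOD and the HOD Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Usuba showed that an extendible cardinal halts the sequence of inner mantles after one step. We prove a counterpart for iterated $\HOD$. Under Vop\v{e}nka's principle, either the sequence of iterated $\HOD$s is definable and stabilizes, at a model of $V=\HOD$ with the approximation and cover properties, or one of its terms has a forcing extension which is a counterexample to Woodin's $\HOD$ conjecture. The first alternative holds exactly when some inner model with these two properties satisfies $V=\HOD$. It follows that the $\HOD$ conjecture for Vop\v{e}nka's principle is equivalent to the provable existence of such an inner model. This model can be taken to be a definable, forcing-invariant weak extender model of the Ground Axiom.
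\end{abstract}

\maketitle

\section{Introduction and history}

A \emph{ground} is an inner model of $\ZFC$ of which $V$ is a set-forcing extension, and the \emph{mantle} is the intersection of the grounds. The mantle need not satisfy the Ground Axiom, which says that there are no proper grounds, just as $\HOD$ need not satisfy $V=\HOD$. So one can iterate either operation, in the hope of reaching a core on which it acts trivially \cite{FHR}.

In $\ZFC$ alone there is little reason for this hope. Jech \cite{Jech} produced sequences of iterated $\HOD$s of arbitrary ordinal length, and Zadro\.zny \cite{Zad} produced one of length $\Ord$. McAloon \cite{McA} showed that the $\omega$-th term can fail to satisfy choice, and Harrington that it can fail to be definable (see \cite{Zad}). Reitz and Williams \cite{RW} took up the corresponding problems for the inner mantles, compared the two sequences, and asked whether the inner mantles can descend forever; see also \cite{Wil}.

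For the mantle, large cardinals change the picture. Usuba \cite{Usu19} proved that if there is an extendible cardinal then the mantle is a ground, so that the inner mantles stop after one step. Do large cardinals also stop the iterated $\HOD$s? Here there is an obstacle at the outset, since whether $\HOD$ itself must be close to $V$ is the subject of Woodin's $\HOD$ conjecture. Our first main theorem says that this is the only obstacle. We write $\VP$ for Vop\v{e}nka's principle, and call an inner model of $\ZFC$ a \emph{pseudo-ground} if it has Hamkins's $\delta$-approximation and $\delta$-cover properties for some $\delta$.

\begin{maintheorem}\label{main:dichotomy}
Assume $\VP$. Then exactly one of the following holds.
\begin{enumerate}[(I)]
\item The sequence of iterated $\HOD$s is definable, every $\HOD^{\alpha+1}$ is a pseudo-ground, and the sequence stabilizes. Its final value $\HOD^\infty$ is a pseudo-ground satisfying $V=\HOD$.
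\item For some $\alpha$ the sequence is definable up to $\alpha$, but $\HOD^{\alpha+1}$ is not a pseudo-ground, and $\HOD^\alpha$ has a set-forcing extension which satisfies $\ZFC+\VP$ and in which the $\HOD$ hypothesis fails.
\end{enumerate}
\end{maintheorem}

The second main theorem identifies the universes in which (I) holds. If there is any model of $V=\HOD$ close to $V$, then iterating $\HOD$ will find one.

\begin{maintheorem}\label{main:core}
Assume $\VP$. The following are equivalent, and they are invariant under set forcing.
\begin{enumerate}[(a)]
\item Alternative \textup{(I)} holds.
\item Some pseudo-ground satisfies $V=\HOD$.
\item Some pseudo-ground satisfies $V=\HOD$ and the Ground Axiom.
\end{enumerate}
When they hold, there is a model as in \textup{(c)} which is definable without parameters, is invariant under set forcing, is contained in $\HOD$ and in the mantle, and is a weak extender model for the supercompactness of a proper class of cardinals.
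\end{maintheorem}

\begin{corollary}\label{cor:conjecture}
The theory $\ZFC+\VP$ proves the $\HOD$ hypothesis if and only if it proves that some pseudo-ground satisfies $V=\HOD$ and the Ground Axiom. In that case it also proves that the sequence of iterated $\HOD$s is definable and stabilizes.
\end{corollary}

\begin{definition}
The \emph{iterated $\HOD$s} are given by $\HOD^0=V$, $\HOD^{\alpha+1}=\HOD^{\HOD^\alpha}$, and $\HOD^\lambda=\bigcap_{\alpha<\lambda}\HOD^\alpha$ for limit $\lambda$. The sequence \emph{stabilizes} if $\HOD^\alpha=\HOD^{\alpha+1}$ for some $\alpha$, and the least such $\alpha$ is its \emph{length}.
\end{definition}

\begin{definition}[Woodin; see \cite{WDR,Woo}]
An uncountable regular cardinal $\delta$ is \emph{$\omega$-strongly measurable in $\HOD$} if for some $\nu$ with $(2^\nu)^{\HOD}<\delta$ there is no partition in $\HOD$ of $\{\eta<\delta:\cf\eta=\omega\}$ into $\nu$ stationary sets. The \emph{$\HOD$ hypothesis} says that a proper class of regular cardinals are not $\omega$-strongly measurable in $\HOD$. An inner model $W$ of $\ZFC$ is a \emph{weak extender model} for the supercompactness of $\kappa$ if for every $\lambda\ge\kappa$ there is a normal fine measure $U$ on $\Pcal_\kappa(\lambda)$ with $W\cap\Pcal_\kappa(\lambda)\in U$ and $U\cap W\in W$.
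\end{definition}

The \emph{$\HOD$ conjecture} asserts that $\ZFC$ together with a large cardinal axiom, usually an extendible or a supercompact cardinal, proves the $\HOD$ hypothesis. Either of these versions implies the version for $\VP$ in Corollary~\ref{cor:conjecture}. The conjecture is open, and it fails if certain very strong hypotheses are consistent \cite{ABL}. We do not prove stabilization from $\VP$ alone. The two main theorems, however, do not assume the conjecture.

Corollary~\ref{cor:conjecture} should be compared with Woodin's Ultimate $L$ conjecture \cite{Woo}. That conjecture predicts a weak extender model of $V=\text{Ultimate }L$, an axiom which implies both $V=\HOD$ and the Ground Axiom. Woodin showed that the $\HOD$ hypothesis makes $\HOD$ a weak extender model for the supercompactness of any extendible cardinal, but $\HOD$ need satisfy neither of those two statements. We see that under $\VP$ this part of the prediction already follows from the $\HOD$ conjecture, with no fine structure. The closest recent work we know is by Hamkins and Yao \cite{HY}, who study the iterated $\HOD$s when $V=\HOD$ is forceable, and ask about stabilization in that setting.

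Several ingredients are borrowed. The lemmas on pseudo-grounds in section~\ref{sec:definition} are essentially due to Hamkins and Woodin. Recovering $j''\delta$ from a stationary partition is Solovay's idea. Woodin and Goldberg \cite{WDR,Gol} used it to make $j''\delta$ ordinal definable, and our stabilization argument follows the pattern of Usuba's use of it in \cite{Usu19}. What is new is the passage through the transfinite, where the models need not be grounds, need not satisfy choice, and are not given to be definable.

We work in $\ZFC$, and $\VP$ is a scheme. Section~\ref{sec:definition} defines the sequence for as long as it consists of pseudo-grounds and their intersections. Section~\ref{sec:stabilize} shows that if this never breaks down then the sequence stabilizes. Section~\ref{sec:breakdown} analyzes a breakdown and completes the proof of the first main theorem. The second is proved in section~\ref{sec:core}.

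\section{The definition of the sequence}\label{sec:definition}

Let $\delta$ be an uncountable regular cardinal, and call a set of ordinals \emph{small} if its order type is less than $\delta$. An inner model $W$ has the \emph{$\delta$-cover property} if every small set is contained in a small set from $W$. It has the \emph{$\delta$-approximation property} if it contains every set of ordinals $X$ such that $X\cap a\in W$ for all small $a\in W$. A ground has both properties whenever $\delta$ is larger than the forcing \cite{Ham03,Lav}.

Suppose $W\subseteq Z\subseteq V$ are models of $\ZFC$. If $W$ has both properties in $V$ then it has them in $Z$. Conversely, if $W$ has them in $Z$ and $Z$ has them in $V$, then $W$ has them in $V$. For approximation, note that if $X\cap a\in W$ for all small $a\in W$, then by covering $X\cap b\in Z$ for all small $b\in Z$, so $X\in Z$, so $X\in W$.

\begin{lemma}[Hamkins; see \cite{Lav,FHR}]\label{lem:uniform}
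There are uniformly definable classes $W_r$ such that if $W$ is an inner model of $\ZFC$ with the $\delta$-cover and $\delta$-approximation properties, then $W=W_r$ for $r=(\delta,\Pcal(\delta^+)\cap W)$.
\end{lemma}

\begin{proof}
Let $r=(\delta,s)$ and let $\theta\ge\delta^+$ be a cardinal. Consider families $\Acal=\Pcal(\theta)\cap M$, where $M\ni\theta$ is a transitive set model of $\ZFC^-$, such that $\Acal\cap\Pcal(\delta^+)=s$ and $\Acal$ has the two properties for subsets of $\theta$. We check that there is at most one such family.

Given two, $\Acal$ and $\Acal'$, and a small $\sigma\subseteq\theta$, build an increasing $\delta$-sequence of small supersets of $\sigma$ lying alternately in $\Acal$ and $\Acal'$. By approximation its union $\tau$ lies in both. Since $\tau$ has order type less than $\delta^+$, the two families contain the same subsets of $\tau$. So they have the same small members, and by approximation they are equal.

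Let $W_r$ be the union of the models $L[X]$, where $X$ belongs to such a family for some $\theta$. For $W$ and $r$ as in the statement, the family for $\theta$ is $\Pcal(\theta)\cap W$, and hence $W_r=W$.
\end{proof}

Call $r=(\delta,s)$ a \emph{parameter} if $W_r$ is an inner model of $\ZFC$ with the $\delta$-cover and $\delta$-approximation properties. This is a first-order condition. It lets us replace a recursion on classes by a recursion on sets.

\begin{definition}
A \emph{code of length $\alpha$} is a sequence of parameters $\seq{r_\beta:\beta<\alpha}$ such that, with $H_0=V$ and $H_\beta=\bigcap_{\gamma<\beta}W_{r_\gamma}$ for $0<\beta\le\alpha$, for each $\beta<\alpha$ the class $H_\beta$ is an inner model of $\ZF$ and $W_{r_\beta}=\HOD^{H_\beta}$. An ordinal $\alpha$ is \emph{good} if there is a code of length $\alpha$.
\end{definition}

By induction the classes $H_\beta$ do not depend on the code, and they obey the recursion for the iterated $\HOD$s. So a single formula defines $\HOD^\alpha$ for all good $\alpha$. The good ordinals form an initial segment of $\Ord$, and by collection and choice a limit of good ordinals is good.

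\begin{lemma}\label{lem:tails}
Suppose $\alpha$ is good. For each $\gamma<\alpha$, the sequence $\seq{\HOD^\beta:\gamma<\beta\le\alpha}$ is definable from ordinals in $\HOD^{\gamma+1}$. Moreover, $\HOD^\alpha$ is an inner model of $\ZF$.
\end{lemma}

\begin{proof}
Let $Z=\HOD^{\gamma+1}$. We show by induction on $\epsilon$, for $\gamma+1+\epsilon\le\alpha$, that $\epsilon$ is good in $Z$ and $(\HOD^\epsilon)^Z=\HOD^{\gamma+1+\epsilon}$. At a successor step the next model is a pseudo-ground of $V$ contained in $Z$. It is therefore a pseudo-ground of $Z$, and has a parameter there. At limit steps use that $Z$ thinks limits of good ordinals are good.

The last assertion needs proof only for limit $\alpha$. By the first assertion $\HOD^\alpha\cap V_\theta$ belongs to every $\HOD^{\gamma+1}$ with $\gamma<\alpha$, and hence to $\HOD^\alpha$. So $\HOD^\alpha$ is transitive, almost universal, and closed under the G\"odel operations.
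\end{proof}

In particular, if $\alpha$ is good, then $\alpha+1$ is good just in case the $\HOD$ of $\HOD^\alpha$ is a pseudo-ground.

We turn to large cardinals. Say $\kappa$ is \emph{$\Sigma_n$-extendible} if for every $\theta>\kappa$ there is an elementary $j:V_\theta\to V_{\theta'}$ with critical point $\kappa$ and $j(\kappa)>\theta$ such that $\phi(a)\leftrightarrow\phi(j(a))$ holds in $V$ for all $\Sigma_n$ formulas $\phi$ and all $a\in V_\theta$. The scheme $\VP$ is equivalent to the scheme asserting for each $n$ that there is a proper class of $\Sigma_n$-extendible cardinals \cite{Bag,Ham16}, and we use it only in this form.

Each argument below involves finitely many formulas. We call $\kappa$ \emph{highly extendible} if it is $\Sigma_n$-extendible for an $n$ large enough for the argument at hand. A \emph{$\kappa$-embedding} is a witnessing $j:V_\theta\to V_{\theta'}$ in which $\theta$ is a beth fixed point. Such $\kappa$ reflect: if $a\in V_\kappa$ and $\exists x\,\phi(x,a)$, then for large $\theta$ there is a witness in $V_{j(\kappa)}$, and hence there is one in $V_\kappa$.

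\begin{lemma}\label{lem:absorb}
Let $\kappa$ be highly extendible, let $j:V_\theta\to V_{\theta'}$ be a $\kappa$-embedding, and let $\gamma<\theta$.
\begin{enumerate}
\item If $W$ is a pseudo-ground with a parameter in $V_\kappa$, then $j\rest(W\cap V_\gamma)\in W$.
\item If $\alpha$ is good and each $\HOD^{\beta+1}$ for $\beta<\alpha$ has a parameter in $V_\kappa$, then $j\rest(\HOD^\alpha\cap V_\gamma)\in\HOD^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $j$ fixes the parameter $(\delta,s)$, it maps $W\cap V_\theta$ into $W$. Fix $\nu<\theta$ and a set of ordinals $a\in W$ of size less than $\delta$. Cover $\{\xi<\nu:j(\xi)\in a\}$ by some $c\subseteq\nu$ in $W$ of size less than $\delta$. Then $j(c)=j''c$, so $a\cap j''\nu=a\cap j(c)\in W$. By approximation $j''\nu\in W$, and so $j\rest\nu\in W$. Now take a bijection $e:\nu\to W\cap V_\gamma$ in $W$. Then $j\rest(W\cap V_\gamma)=j(e)\circ(j\rest\nu)\circ e^{-1}$.

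(2) Each $\HOD^{\beta+1}$ contains the set $\HOD^\alpha\cap V_\gamma$, so by (1) it contains the restriction of $j$ to this set.
\end{proof}

\begin{lemma}\label{lem:converse}
Let $\kappa$ be highly extendible and let $W$ be an inner model of $\ZFC$ definable from an element of $V_\kappa$. Suppose that for every $\nu$ there is a $\kappa$-embedding $j:V_\theta\to V_{\theta'}$ with $\nu<\theta$ and $j''\nu\in W$. Then $W$ has the $\kappa$-cover and $\kappa$-approximation properties.
\end{lemma}

\begin{proof}
If $\sigma\subseteq\nu$ has size less than $\kappa$, then $j(\sigma)=j''\sigma$ is covered by $j''\nu\in W$, which has size less than $j(\kappa)$. Pulling back gives a cover of $\sigma$. Next suppose $X\subseteq\nu$ and $X\cap a\in W$ for all $a\in W$ of size less than $\kappa$. Applying $j$ to this statement gives $j''X=j(X)\cap j''\nu\in W$. Hence $X\in W$.
\end{proof}

\begin{corollary}\label{cor:basic}
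Assume $\VP$ and let $W$ be a pseudo-ground.
\begin{enumerate}
\item If $\kappa$ is highly extendible and $W$ has a parameter in $V_\kappa$, then $W$ has the $\kappa$-cover and $\kappa$-approximation properties and is a weak extender model for the supercompactness of $\kappa$.
\item $W$ satisfies $\VP$.
\item Every pseudo-ground of $W$ is a pseudo-ground of $V$, and $W$ is a pseudo-ground of every set-forcing extension of $V$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), combine Lemmas~\ref{lem:absorb} and~\ref{lem:converse}, and use the measure $\{X:j''\lambda\in j(X)\}$. For (2), the maps $j\rest(W\cap V_\gamma)$ witness in $W$ that $\kappa$ is $\Sigma_m$-extendible, provided $n$ is large enough relative to $m$. For (3), by (1) and (2) there is a single $\kappa$ at which both of the inclusions in question have the two properties.
\end{proof}

\section{Stabilizing the sequence}\label{sec:stabilize}

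We need a version of Solovay's lemma in which stationarity is judged by an inner model, possibly one without choice.

\begin{lemma}\label{lem:solovay}
Let $j:V_\theta\to V_{\theta'}$ be a $\kappa$-embedding, let $\mu<\kappa$ and $\delta<\theta$, and put $\rho=\sup j''\delta$. Let $N$ be an inner model of $\ZF$ which contains $j\rest\delta$ and in which $\delta$ is regular and uncountable. Let $S=\seq{S_\xi:\xi<\nu}$ be a sequence of disjoint subsets of $\delta$, consisting of limit ordinals of $V$-cofinality at most $\mu$, each of which meets every club of $\delta$ in $N$. Then
\[
j''\nu=\{\xi<j(\nu): j(S)_\xi\text{ meets every club of $\rho$ in $N$}\}.
\]
\end{lemma}

\begin{proof}
Let $\xi<\nu$ and let $D\in N$ be club in $\rho$. The limit ordinals $\eta<\delta$ such that $D$ is unbounded in $\sup j''\eta$ form a club in $N$, so one of them lies in $S_\xi$. As $j$ is continuous at this $\eta$, we have $j(\eta)\in D\cap j(S)_{j(\xi)}$.

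Conversely, the closure of $j''\delta$ in $\rho$ is a club in $N$. Suppose $j(S)_\xi$ meets it at $\zeta$. Then $\cf\zeta\le\mu$, and $j$ is continuous at ordinals of such cofinality, so $\zeta=j(\eta)$ for some $\eta<\delta$. By elementarity $\eta\in S_{\xi'}$ for some $\xi'$. By disjointness $\xi=j(\xi')$.
\end{proof}

\begin{theorem}\label{thm:stabilize}
Suppose every ordinal is good and $\kappa$ is highly extendible. Then $\HOD^\kappa=\HOD^{\kappa+1}$.
\end{theorem}

\begin{proof}
Put $N=\HOD^\kappa$. By reflection each $\HOD^{\beta+1}$ for $\beta<\kappa$ has a parameter in $V_\kappa$. So every $\kappa$-embedding $j:V_\theta\to V_{\theta'}$ has the following two properties, the first by Lemma~\ref{lem:absorb}.
\begin{enumerate}[(i)]
\item $j\rest(N\cap V_\gamma)\in N$ for all $\gamma<\theta$.
\item $j$ maps $N\cap V_\theta$ into $\HOD^{j(\kappa)}$, which is contained in $\HOD^N$.
\end{enumerate}
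Thus $N$ can inject each of its rank initial segments into its own $\HOD$. Therefore $N$ satisfies choice.\footnote{Compare the proofs of choice in local mantles in \cite{Sch}.}

It now suffices to show that each set of ordinals $x\in N$ lies in $\HOD^N$. Fix a regular $\delta>\kappa$ with $x\subseteq\delta$. Working in $N$, partition the ordinals of cofinality $\omega$ below $\delta$ into stationary sets $S=\seq{S_\xi:\xi<\delta}$. Take a $\kappa$-embedding $j$ with $\theta>\delta$. By (i) and Lemma~\ref{lem:solovay}, the set $j''\delta$ is definable in $N$ from $j(S)$ and an ordinal. By (ii), both $j(S)$ and $j(x)$ are ordinal definable in $N$. Hence so are $j\rest\delta$ and $x=\{\xi<\delta:j(\xi)\in j(x)\}$.
\end{proof}

By reflection once more, there is a fixed $n$ such that in this situation the length of the sequence is less than every $\Sigma_n$-extendible cardinal.

Being a descending sequence of pseudo-grounds would not have been enough, as the iterated ultrapowers by a fixed measure show. The proof uses that $\HOD^N$ knows which of its sets are stationary in $N$.

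\section{Where the sequence can break down}\label{sec:breakdown}

Assume $\VP$ throughout this section. We first give a criterion for the sequence to continue for one more step.

\begin{definition}
An inner model $N$ of $\ZF$ \emph{splits} if there is a $\mu$ such that for every $\nu$ there are $\delta$ and $S=\seq{S_\xi:\xi<\nu}\in\HOD^N$ as follows. The ordinal $\delta$ is regular and uncountable in $N$. The $S_\xi$ are disjoint subsets of $\delta$, consisting of limit ordinals of $V$-cofinality at most $\mu$. Each $S_\xi$ meets every club of $\delta$ in $N$.
\end{definition}

\begin{lemma}\label{lem:split}
If $\alpha$ is good and $\HOD^\alpha$ splits, then $\alpha+1$ is good.
\end{lemma}

\begin{proof}
Put $N=\HOD^\alpha$. Take a highly extendible $\kappa>\mu$ such that $V_\kappa$ contains a code of length $\alpha$. Given $\nu$, choose $\delta$ and $S$ as in the definition, and then a $\kappa$-embedding $j$ with $\theta>\delta$. Lemma~\ref{lem:absorb} gives $j\rest\delta\in N$. Since $j(\alpha)=\alpha$, we have $j(S)\in\HOD^N$. So $j''\nu\in\HOD^N$ by Lemma~\ref{lem:solovay}, and $\HOD^N$ is a pseudo-ground by Lemma~\ref{lem:converse}.
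\end{proof}

We would like to get splitting from the $\HOD$ hypothesis in $\HOD^\alpha$. But the $\HOD$ conjecture concerns models of $\ZFC$, and at limit stages we have only $\ZF$. The next theorem shows that any failure of choice there is small in the sense of Blass \cite{Bla}. The idea is that each earlier model well-orders the limit model, and although these orders disagree, they all give the same description of how an embedding acts.

\begin{theorem}\label{thm:svc}
Let $\alpha$ be good, and let $\kappa$ be highly extendible with a code of length $\alpha$ in $V_\kappa$. Then $\Col(\omega,\HOD^\alpha\cap V_\kappa)$ forces $\AC$ over $\HOD^\alpha$.
\end{theorem}

\begin{proof}
Put $N=\HOD^\alpha$. Unless $\alpha$ is a limit ordinal, $N$ already satisfies choice. So assume $\alpha$ is a limit.

For $\beta<\alpha$, the model $\HOD^\beta$ defines the canonical set-like well-order of $\HOD^{\beta+1}$. Let $o_\beta(x)$ be the position of $x$ in this order. If $\delta$ is regular and uncountable in $\HOD^{\beta+1}$, let $S^{\beta,\delta}$ be the least sequence in this order which $\HOD^{\beta+1}$ regards as a partition of the ordinals of cofinality $\omega$ below $\delta$ into $\delta$ stationary sets. For $\rho<\delta$ let $e^\beta_{\delta,\rho}$ be the increasing enumeration of
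\[
\{\xi<\delta: S^{\beta,\delta}_\xi\text{ meets every club of $\rho$ in }\HOD^{\beta+1}\}.
\]
Define a partial function $F$ on $N\times\Ord\times\Ord$ by letting $F(a,\delta,\rho)$ be the $b\in N$, if there is one, such that
\[
o_\beta(b)=e^\beta_{\delta,\rho}\bigl(o_\beta(a)\bigr)\quad\text{for all sufficiently large }\beta<\alpha.
\]
This definition depends only on a tail of the sequence. By Lemma~\ref{lem:tails}, $F$ is definable in $\HOD^{\gamma+1}$ for every $\gamma<\alpha$. So the restriction of $F$ to any set in $N$ is an element of $N$.

\begin{claim}
Every $b\in N$ has the form $F(a,\delta,\rho)$ with $a\in N\cap V_\kappa$.
\end{claim}

Choose a regular $\delta>\kappa$ above all the $o_\beta(b)$, and a $\kappa$-embedding $j$ with $b,\delta\in V_\theta$. Put $\rho=\sup j''\delta$, which is less than $j(\delta)$. Fix $\beta<\alpha$. Since $j(\beta)=\beta$, we have $j(S^{\beta,\delta})=S^{\beta,j(\delta)}$. Also $j\rest\delta\in\HOD^{\beta+1}$. So Lemma~\ref{lem:solovay}, applied to $\HOD^{\beta+1}$, gives $e^\beta_{j(\delta),\rho}=j\rest\delta$. Therefore
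\[
o_\beta(j(b))=j(o_\beta(b))=e^\beta_{j(\delta),\rho}\bigl(o_\beta(b)\bigr).
\]
As this holds for every $\beta<\alpha$, we get $j(b)=F(b,j(\delta),\rho)$, where $b\in N\cap V_{j(\kappa)}$. Pulling back along $j$ the existence of such a representation proves the claim.

So in $N$ every nonempty set is a surjective image of $(N\cap V_\kappa)\times\nu$ for some ordinal $\nu$. Once $N\cap V_\kappa$ is made countable, every set in $N$ is well-orderable. Every set in the extension is a surjective image of a set of names, so the extension satisfies $\AC$.
\end{proof}

\begin{lemma}\label{lem:lift}
If $\alpha$ is good, then every set-forcing extension of $\HOD^\alpha$ which satisfies $\AC$ satisfies $\VP$.
\end{lemma}

\begin{proof}
Put $N=\HOD^\alpha$, let $g\subseteq\Pbb$ be generic over $N$, and fix $m$. Let $\kappa$ be highly extendible, with $n$ large relative to $m$, and with $\Pbb$ and a code of length $\alpha$ in $V_\kappa$. Let $\gamma>\kappa$ be a beth fixed point and $j$ a $\kappa$-embedding with $\theta>\gamma$. Every element of $V_\gamma^{N[g]}$ has a name in $N\cap V_\gamma$. The embedding $j$ fixes $\Pbb$ pointwise and preserves the forcing relation of $N$ for $\Sigma_m$ formulas and for the satisfaction relation of set structures. So $\tau^g\mapsto j(\tau)^g$ is a well-defined elementary embedding of $V_\gamma^{N[g]}$ into $V_{j(\gamma)}^{N[g]}$ which preserves the $\Sigma_m$ formulas of $N[g]$. It belongs to $N[g]$, because $j\rest(N\cap V_\gamma)\in N$. Hence $\kappa$ is $\Sigma_m$-extendible in $N[g]$, and there is a proper class of such $\kappa$.
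\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:dichotomy}]
The alternatives are plainly exclusive. If every ordinal is good, then (I) holds by Theorem~\ref{thm:stabilize}.

Otherwise there is a largest good ordinal $\alpha$, and $\HOD^{\alpha+1}$ is not a pseudo-ground. Put $N=\HOD^\alpha$, take $\kappa$ as in Theorem~\ref{thm:svc}, and let $\Cbb=\Col(\omega,N\cap V_\kappa)$. By Theorem~\ref{thm:svc} and Lemma~\ref{lem:lift}, every extension $N[g]$ by $\Cbb$ satisfies $\ZFC+\VP$.

Suppose the $\HOD$ hypothesis holds in $N[g]$. Given an infinite cardinal $\nu$, there are then a regular cardinal $\delta$ of $N[g]$ and a partition $S\in\HOD^{N[g]}$ of the ordinals below $\delta$ of $N[g]$-cofinality $\omega$ into $\nu$ sets, each stationary in $N[g]$. Since $\Cbb$ is weakly homogeneous and ordinal definable in $N$, we have $S\in\HOD^N$. Each piece of $S$ meets every club in $N$. And an ordinal of cofinality $\omega$ in $N[g]$ has cofinality at most $|\Cbb|=\kappa$ in $V$, since the possible values of a name for a cofinal $\omega$-sequence form a cofinal set. So $N$ splits, with $\mu=\kappa$. By Lemma~\ref{lem:split}, $\alpha+1$ is good, a contradiction. Therefore (II) holds.
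\end{proof}

\section{The core}\label{sec:core}

In this section we prove the second main theorem, again assuming $\VP$. The difficulty is that a pseudo-ground satisfying $V=\HOD$ need not be ordinal definable, so there is no reason for it to be contained in the iterated $\HOD$s. We show instead that it stays within set forcing of each of them. We use two facts.

The first is Bukovsk\'y's theorem \cite{Buk}. Let $Z\subseteq Z'$ be inner models of $\ZFC$ and let $\nu$ be an uncountable regular cardinal. Suppose that for every $f\in Z'$ mapping an ordinal into the ordinals there is an $F\in Z$ such that, for all $i$ in the domain of $f$, the set $F(i)$ contains $f(i)$ and has size less than $\nu$. Then $Z'$ is a set-forcing extension of $Z$.

The second is the following standard observation.

\begin{lemma}\label{lem:successors}
If an inner model $Z$ of $\ZFC$ has the $\kappa$-cover property for a proper class of regular $\kappa$, then $(\lambda^+)^Z=\lambda^+$ for a proper class of cardinals $\lambda$.
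\end{lemma}

\begin{proof}
Let $\lambda$ be the supremum of an increasing $\omega$-sequence of such $\kappa$. If $(\lambda^+)^Z<\lambda^+$, then the cofinality of $(\lambda^+)^Z$ is below one of these $\kappa$. Covering a cofinal subset contradicts its regularity in $Z$.
\end{proof}

\begin{theorem}\label{thm:find}
If some pseudo-ground satisfies $V=\HOD$, then alternative \textup{(I)} holds in every ground of $V$.
\end{theorem}

\begin{proof}
Let $W$ be such a pseudo-ground, and fix a ground $V_0$. Then $V_0$ satisfies $\VP$. In this proof goodness, splitting and the classes $\HOD^\alpha$ are computed in $V_0$. We must show that every ordinal is good.

For a model $W'$ of $V=\HOD$, let $A^{W'}$ be the class of G\"odel pairs $\seq{o,\xi}$ such that the $o$-th set in the canonical well-order of $W'$ is a set of ordinals containing $\xi$. Put $A=A^W$. For an inner model $Z$ of $\ZFC$, let $Z[A]$ be the union of the models $L[x,A\cap\theta]$, where $x\in Z$ is a set of ordinals and $\theta\in\Ord$. Any set of these models is contained in a single one, so each rank initial segment of $Z[A]$ is a rank initial segment of one of them. Hence $Z[A]$ is an inner model of $\ZFC$, and it contains $Z$ and $W$.

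Say that $W$ is \emph{generic over} an inner model $N$ of $\ZF$ if $W\subseteq N[h]$ for some set-forcing extension $N[h]$ of $N$ which satisfies $\AC$ and is an inner model of a set-forcing extension of $V$. In this case $W$ is a pseudo-ground of $N[h]$ by Corollary~\ref{cor:basic}, so $W=W_r$ in $N[h]$ for some $r$.

Although $N$ cannot identify $W$, it can list the possibilities. Let $\mu$ be a beth fixed point, $y\in N$, and $\theta,o,i$ ordinals. Write $y^g$ for the usual evaluation of $y$ as a name by a set $g$. Let $F^N_{\mu,y,\theta,o}(i)$ be the set of ordinals $\zeta$ such that some condition in some poset in $N\cap V_\mu$ forces over $N$:
\begin{quote}
$\AC$ holds, and there are $r,g\in V_\mu$ such that $r$ is a parameter, $W_r\models V=\HOD$, $y^g$ is a set of ordinals, and the $o$-th element of $L[y^g,A^{W_r}\cap\theta]$ is a function with value $\zeta$ at $i$.
\end{quote}
Each such $\zeta$ is determined by a poset, a condition, and names for $r$ and $g$, all of which can be taken in $V_\mu$. So this set has size at most $\mu$ in $V$.

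\begin{claim}\label{claim:successor}
If $W$ is generic over $N$ and $Z=\HOD^N$, then $Z[A]$ is a set-forcing extension of $Z$.
\end{claim}

Fix $N[h]$ and $r$ as above, and a beth fixed point $\mu$ above the ranks of $r$ and of the poset. Let $f\in Z[A]$ map an ordinal into the ordinals. Say $f$ is the $o$-th element of $L[x,A\cap\theta]$, where $x\in Z$. Put $F(i)=F^N_{\mu,\check x,\theta,o}(i)$ for $i$ in the domain of $f$. Then $F$ is ordinal definable in $N$, so $F\in Z$. The model $N[h]$ witnesses that $f(i)\in F(i)$. Bukovsk\'y's theorem, with $\nu=\mu^+$, gives the claim.

\begin{claim}\label{claim:splits}
If $\alpha$ is good and $W$ is generic over $N=\HOD^\alpha$, then $N$ splits.
\end{claim}

Put $Z=\HOD^N$. By Corollary~\ref{cor:basic}, $W$ has the $\kappa$-cover property for a proper class of regular $\kappa$. So does $Z[A]\supseteq W$, and by Claim~\ref{claim:successor} so does $Z$. Let $\mu$ be one such $\kappa$. By Lemma~\ref{lem:successors} there are arbitrarily large $\delta=\lambda^+=(\lambda^+)^Z$ above $\mu$; fix one. The set $T\in Z$ of limit ordinals below $\delta$ of $Z$-cofinality less than $\mu$ contains all those of $V$-cofinality $\omega$. So it is stationary in $V$.

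Now use an Ulam matrix. In $Z$ choose injections $e_\eta:\eta\to\lambda$ for $\eta<\delta$, and put
\[
U_{i,\xi}=\{\eta\in T:\xi<\eta\text{ and }e_\eta(\xi)=i\}.
\]
For fixed $i$ these sets are disjoint. For each $\xi$, some $U_{i,\xi}$ is stationary in $V$, and so a single $i<\lambda$ works for $\delta$ many $\xi$. For this $i$, the set of $\xi$ such that $U_{i,\xi}$ meets every club of $\delta$ in $N$ has order type $\delta$ and is ordinal definable in $N$. The corresponding $\delta$-sequence of sets $U_{i,\xi}$ lies in $Z$, and its initial segments witness splitting for all $\nu\le\delta$. This proves the claim.

\begin{claim}\label{claim:limit}
Suppose $\alpha$ is a good limit ordinal and $\HOD^{\beta+1}[A]$ is a set-forcing extension of $\HOD^{\beta+1}$ for every $\beta<\alpha$. Then $W$ is generic over $N=\HOD^\alpha$.
\end{claim}

By Theorem~\ref{thm:svc}, applied in $V_0$, some poset $\Cbb\in N$ forces $\AC$ over $N$. Let $g\subseteq\Cbb$ be generic over $V$, and put $Z=N[g]$. For each $\beta<\alpha$, the model $\HOD^{\beta+1}[A][g]$ is a set-forcing extension of $\HOD^{\beta+1}$ which contains $g$ and has $W$ as a pseudo-ground. Choose a beth fixed point $\mu>\alpha$ above the ranks of $\Cbb$, of posets giving these extensions, and of parameters for $W$ in them.

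Let $f\in Z[A]$ map an ordinal into the ordinals. Say $f$ is the $o$-th element of $L[y^g,A\cap\theta]$, where $y\in N$ is a $\Cbb$-name. For $i$ in the domain of $f$ put
\[
F(i)=\bigcup_{\gamma<\alpha}\ \bigcap_{\gamma\le\beta<\alpha}F^{\HOD^{\beta+1}}_{\mu,y,\theta,o}(i).
\]
The value $f(i)$ belongs to every term of the intersections, so $f(i)\in F(i)$. Also $|F(i)|\le\mu$. Since $F$ depends only on a tail of the sequence, Lemma~\ref{lem:tails} shows that $F\in\HOD^{\gamma+1}$ for all $\gamma<\alpha$. So $F\in N\subseteq Z$. By Bukovsk\'y's theorem in $V[g]$, the model $Z[A]$ is a set-forcing extension of $Z$, and hence of $N$. This proves the claim.

We can now show by induction that every $\alpha$ is good and that $W$ is generic over $\HOD^\alpha$. For $\alpha=0$ the witness is $V$ itself. If both statements hold at $\alpha$, then $\alpha+1$ is good by Claim~\ref{claim:splits} and Lemma~\ref{lem:split}, and $W$ is generic over $\HOD^{\alpha+1}$ by Claim~\ref{claim:successor}. At limits, goodness is automatic, and Claim~\ref{claim:successor} supplies the hypothesis of Claim~\ref{claim:limit}.
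\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:core}]
Each of (a) and (c) implies (b), and (b) implies (a) by Theorem~\ref{thm:find}. Set forcing preserves $\VP$, by Lemma~\ref{lem:lift} with $\alpha=0$. Statement (b) passes to forcing extensions by Corollary~\ref{cor:basic}, and to grounds by Theorem~\ref{thm:find}.

Now assume (b). By Usuba's theorem the mantle $M$ is a ground, so (I) holds in $M$. Let $H$ be $\HOD^\infty$ as computed in $M$. It is a pseudo-ground of $V$ satisfying $\VP$ and $V=\HOD$. Let $C$, the \emph{core}, be the mantle of $H$. By Usuba's theorem again, $C$ is a ground of $H$. So $C$ is a pseudo-ground of $V$. It satisfies the Ground Axiom, since any ground of $C$ is a ground of $H$.

To see that $C$ satisfies $V=\HOD$ we use a familiar argument (see \cite{Gri,HY}). Write $H=C[G]$, where $G$ is generic for a poset $\Pbb$ on an ordinal. Every set of ordinals in $C$ is ordinal definable in $H$. Through the forcing relation it is therefore definable in $C$ from $\Pbb$ and ordinals. Thus $C=\HOD_\Pbb^C$. By Vop\v{e}nka's theorem this is a set-forcing extension of $\HOD^C$, and so $C=\HOD^C$ by the Ground Axiom. This proves (c).

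The core is defined without parameters inside the mantle, which is invariant under set forcing \cite{Usu17}. So the core is definable, invariant, and contained in the mantle. It has a definable well-order, so it is contained in $\HOD$. Finally, by reflection it has a parameter in $V_\kappa$ for every highly extendible $\kappa$. By Corollary~\ref{cor:basic} it is a weak extender model for the supercompactness of each such $\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conjecture}]
Suppose $\ZFC+\VP$ proves the $\HOD$ hypothesis. The proof uses finitely many axioms, all of which provably hold in the forcing extension from alternative (II). So $\ZFC+\VP$ refutes (II). It therefore proves (I), and with it (c).

Conversely, (c) implies (I), so that $\HOD$ is a pseudo-ground. By Corollary~\ref{cor:basic} and Lemma~\ref{lem:successors}, a proper class of regular cardinals are successor cardinals in $\HOD$. A cardinal which is $\omega$-strongly measurable in $\HOD$ is measurable in $\HOD$ \cite{WDR}, so the $\HOD$ hypothesis holds.
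\end{proof}

Main Theorem~\ref{main:core} also limits what forcing can do, regardless of the $\HOD$ conjecture. After a nontrivial forcing of size at most $\delta$ followed by a ${\le}\delta$-strategically closed forcing, the original model is a pseudo-ground \cite{Ham03}. So no class forcing of this form over a model of $V=\HOD$ can give a model of $\VP$ in which $\HOD^\omega$ is undefinable, or in which the iterated $\HOD$s fail to stabilize.

We close with three questions. The proof that either (I) holds or the $\HOD$ hypothesis fails in a model with an extendible cardinal uses only finitely many instances of $\VP$, but we have not tried to find the least hypothesis.

\begin{question}
Assuming the $\HOD$ conjecture, does a proper class of extendible cardinals imply that the sequence of iterated $\HOD$s stabilizes?
\end{question}

We obtained invariance of the core by passing to the mantle before iterating.

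\begin{question}
Under $\VP$ and alternative \textup{(I)}, is the core equal to the mantle of $\HOD^\infty$ as computed in $V$?
\end{question}

The last question asks whether stabilization alone has the full strength of the conjecture.

\begin{question}
If $\VP$ is consistent with the failure of the $\HOD$ hypothesis, is it consistent with a definable sequence of iterated $\HOD$s that never stabilizes?
\end{question}

\end{document}
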